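\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}

\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}

\title{Saturation on the critical cofinality, with CH}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be regular and uncountable. We prove that a class of iterations
destroying stationary subsets of $\mu^+$ adds no $\mu$-sequences of ordinals.
It follows, with no large cardinals, that $2^\mu=\mu^+$ is consistent with the
nonstationary ideal on all of $\mu^+\cap\cof(\mu)$ being
$2^{\mu^+}$-saturated, where $2^{\mu^+}=\mu^{+3}$. In particular, CH and
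$2^{\aleph_1}=\aleph_2$ do not imply that $\omega_2\cap\cof(\omega_1)$ has
$2^{\aleph_2}$ many almost disjoint stationary subsets. Given the cardinal
arithmetic, neither the set nor the degree of saturation can be improved.
\end{abstract}

\section{Introduction}

Given a stationary subset $T$ of a regular cardinal $\kappa$, an
\emph{antichain below} $T$ is a family of stationary subsets of $T$, any two of
which have nonstationary intersection. The ideal $NS_\kappa\res T$ is
$\lambda$-\emph{saturated} if all antichains below $T$ have size less than
$\lambda$. Larson and Shelah \cite{LS} showed that the Continuum Hypothesis is
consistent with Bounding, which says that each function from $\omega_1$ to
$\omega_1$ is bounded on a club by a canonical function. Bounding follows from
the $\aleph_2$-saturation of $NS_{\omega_1}$, and Woodin \cite{W} proved that
this saturation refutes CH if there is a measurable cardinal. The question behind
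these results is how saturated the nonstationary ideal on $\kappa=\mu^+$ can be
when $2^\mu=\kappa$.

Suppose that $\mu$ is regular and $2^\mu=\kappa$, and let $S$ be the set of
ordinals below $\kappa$ of the \emph{critical cofinality} $\mu$. There are two
obstructions. By Shelah \cite{ShD}, $\diamondsuit$ holds on each stationary set
disjoint from $S$, so below such a set there is an antichain of size $2^\kappa$.
By an argument of Jech and Prikry \cite{JP}, $NS_\kappa\res S$ is not
$\lambda$-saturated for any regular $\lambda<2^\kappa$. The most one can ask for
is therefore that $NS_\kappa\res S$ be $2^\kappa$-saturated.

Under GCH this is $\kappa^+$-saturation. Whether $\kappa^+$-saturation can hold
for uncountable $\mu$ is Problem 1 of Gitik and Shelah \cite{GS}, and whether it
can hold with GCH for $\mu=\omega$ is their Problem 2. For uncountable $\mu$ two
kinds of approximation were known. Shelah showed that $\diamondsuit(S)$ can fail
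under GCH (see \cite{SK}). From an almost huge cardinal one can make
$NS_\kappa\res T$ saturated for \emph{some} stationary $T\subset S$ (see
\cite{GS,FK}). Neither result bounds the antichains below $S$ itself.

Our main result, Theorem \ref{sat}, is that \emph{for each uncountable regular
$\mu$ it is consistent that $2^\mu=\kappa$, $2^\kappa=\kappa^{++}$, and
$NS_\kappa\res S$ is $2^\kappa$-saturated.} Larger values of $2^\kappa$ are also
possible. The model is a cofinality-preserving extension of $L$. As far as we
know, it is the first model of $2^\mu=\mu^+$ with no antichain of size
$2^{\mu^+}$ below the critical cofinality. A form of bounding holds in it, with
a scale of length $2^\kappa$ in place of the canonical functions. After a further
collapse we obtain CH together with a restriction of $NS_{\omega_1}$ which attains
the Jech--Prikry bound.

The forcing is simple. At certain stages we single out a maximal antichain, and
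afterwards we destroy every stationary set which violates its maximality. The work
lies in showing that no $\mu$-sequences are added. A condition generic for an
elementary submodel $X$ has to keep $X\cap\kappa$ out of each destroyed set in $X$.
Membership in some element of the antichain would do this, but $X$ need not contain
such an element. In \cite{LS} models are enlarged by means of measures. Here we
leave $X$ alone. We find a second model with the same intersection with $\kappa$
which does contain such an element, and let it act on a copy of the iteration that
shares just enough coordinates with the original. The second model needs such
companions in turn. We construct one condition generic for the resulting tree of
models.

Several ingredients come from earlier work. Sealing an antichain at a stage to
which it reflects goes back to \cite{FMS} and Chapter XVI of \cite{Shf}. Trees of
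copies of an iteration appear in Chapter XVIII of \cite{Shf}. The use of
$\diamondsuit_\mu$ to guess initial segments of a generic filter is taken from
Ros{\l}anowski and Shelah \cite{RS}.

We do not settle the two problems from \cite{GS}: our argument needs
$2^\kappa>\kappa^+$. Nor do we reach the unrestricted ideal on $\omega_1$, since we
rely on the limit ordinals outside $S$. The other question motivating \cite{LS},
on $\Pi_2$ maximality under CH, was answered negatively in \cite{ALM}.

\section{Models and patterns}

Throughout, $\mu$ is regular and uncountable, $\kappa=\mu^+$, and
$S=\{\alpha<\kappa:\cf(\alpha)=\mu\}$. In the ground model we assume
$2^\mu=\kappa$ and $\diamondsuit_\mu$, so that $\kappa^\mu=\kappa$ and
$\mu^{<\mu}=\mu$. A forcing is $(\mu,\infty)$-\emph{distributive} if it adds no
$\mu$-sequences of ordinals. Stronger conditions are smaller. A family $A$ of
subsets of $S$ is \emph{predense} if each stationary subset of $S$ has stationary
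intersection with some member of $A$.

A $\mu$-\emph{model} is an elementary submodel $M$ of some large $H(\theta)$ such
that $|M|=\mu$, $\mu+1\subset M$, and $M$ is closed under sequences of length less
than $\mu$. Then $M\cap\kappa\in S$, and each element of $M$ of size at most $\mu$
is a subset of $M$.

\begin{lem}\label{catch}
Let $A$ be predense and let $z\in H(\theta)$. There is a club $D\subset\kappa$
such that for each $\alpha\in D\cap S$ there are a $\mu$-model $M\prec H(\theta)$
and $T\in A\cap M$ with $z\in M$ and $M\cap\kappa=\alpha\in T$.
\end{lem}

\begin{proof}
Suppose that the set $Y$ of $\alpha\in S$ with no such pair is stationary. Fix
$T\in A$ with $T\cap Y$ stationary. Build a continuous increasing chain
$\langle M_\beta:\beta<\kappa\rangle$ of elementary submodels of size $\mu$, with
$(\mu+1)\cup\{z,T\}\subset M_0$, $\beta\subset M_\beta$ and
$M_\beta^{<\mu}\subset M_{\beta+1}$. Some $\beta\in T\cap Y$ has
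$M_\beta\cap\kappa=\beta$. As $\cf(\beta)=\mu$, $M_\beta$ is a $\mu$-model,
contradicting $\beta\in Y$.
\end{proof}

A \emph{pattern} on a set $I$ is a function $p$ whose domain is a subset of $I$ of
size at most $\mu$, and whose values are nonempty closed bounded subsets of
$\kappa$. We put $p(x)=\emptyset$ for $x\notin\dom(p)$. Write $q\le p$ if each
$p(x)$ is an initial segment of $q(x)$. Two patterns \emph{agree} if at each $x$
one of the two values is an initial segment of the other. In that case $p\wedge q$
is the pattern taking the longer value at each point. A decreasing sequence of
patterns of length at most $\mu$ has a greatest lower bound, whose value at $x$ is
the closure of the union of the values at $x$. We call it the \emph{limit} of the
sequence.

\begin{df}\label{system}
A \emph{system} is a set $I$ in which each point $x$ is given an ordinal, its
\emph{level}, and sets $K_x$ and $E_{x,\alpha}$ ($\alpha\in S$) as follows.
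\begin{enumerate}
\item[(a)] $K_x$ is a set of at most $\kappa$ points of level less than that of
$x$, and $K_x$ is closed. Here $L\subset I$ is \emph{closed} if $K_y\subset L$ for
all $y\in L$.
\item[(b)] $E_{x,\alpha}\subset P(K_x)$. Here, for closed $L$, $P(L)$ is the set of
patterns $p$ on $L$ such that, whenever $\alpha\in p(y)\cap S$, $p$ agrees with no
member of $E_{y,\alpha}$.
\end{enumerate}
\end{df}

For $H\subset P(I)$ generic, let $C_x=\bigcup\{p(x):p\in H\}$ and let $S_x$ be the
set of $\alpha\in S$ for which $H$ meets $E_{x,\alpha}$. A pattern $p$ is
\emph{realized} if each $p(x)$ is an initial segment of $C_x$. For an ordinal
$\lambda$, $p\res\lambda$ is the restriction of $p$ to the points of level less
than $\lambda$.

\begin{lem}\label{basic}
Let $I$ be a system.
\begin{enumerate}
\item Two conditions $p,q\in P(I)$ are compatible if and only if they agree, and
then $p\wedge q\in P(I)$. If $L$ is closed, then $p\res L\in P(L)$, and $P(L)$ is a
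regular suborder of $P(I)$.
\item $P(I)$ contains the limits of its decreasing sequences of length less than
$\mu$, and it is $\kappa^+$-c.c.
\item If $p\in P(I)$, $J\in[I]^{\le\mu}$ and $\beta<\kappa$, then some condition
$q\le p$, equal to $p$ outside $J$, has $\max q(x)\ge\beta$ for all $x\in J$.
\item A condition is in $H$ if and only if it is realized. A pattern from $V$ is
realized if and only if some member of $H$ extends it. Each $C_x$ is a club
disjoint from $S_x$.
\end{enumerate}
\end{lem}

\begin{proof}
Disagreement with a pattern on $K_x$ depends only on the restriction to $K_x$, and
it persists under extension. This gives the claims about $p\wedge q$ and $p\res L$.
Any $r\le p\res L$ in $P(L)$ agrees with $p$, so $P(L)$ is regular. For (2), the new
ordinals in a limit have cofinality less than $\mu$, so they are not in $S$. The
chain condition follows from (1), the $\Delta$-system lemma and
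$\kappa^\mu=\kappa$. For (3), add a large successor ordinal to each $p(x)$,
$x\in J$. For (4), a realized condition is compatible with all members of $H$. By
(3), the conditions which extend or disagree with a given pattern are dense. The
last claim follows from (3) and Definition \ref{system}.
\end{proof}

By part (1), a condition forces $\alpha\notin S_x$ exactly when it agrees with no
member of $E_{x,\alpha}$.

\section{A class of $(\mu,\infty)$-distributive iterations}

Each step of our iterations shoots a club through the complement of a subset of
$S$. That set may be stationary, but it must be almost disjoint from all members of
a family which was predense at an earlier stage. For a system on an ordinal
$\delta$ in which each $\zeta$ has level $\zeta$, we write $P_\zeta$ for $P(\zeta)$.

\begin{df}\label{sealdef}
A \emph{sealing iteration} of length $\delta$ is such a system, together with a set
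$B\subset\delta$, $P_\xi$-names $\dot A_\xi$ ($\xi\in B$) for families of subsets
of $S$, and a partial function $b\colon\delta\to B$, such that the following hold.
\begin{enumerate}
\item[(a)] If $\xi'\le\xi$ are in $B$, then $P_\xi$ forces that $\dot A_{\xi'}$ is
predense.
\item[(b)] If $\zeta\in\dom(b)$, then $b(\zeta)\le\zeta$, and $P_\zeta$ forces that
$S_\zeta\cap T$ is nonstationary for all $T\in\dot A_{b(\zeta)}$.
\item[(c)] If $\zeta\notin\dom(b)$, then each $E_{\zeta,\alpha}$ is empty.
\end{enumerate}
\end{df}

\begin{thrm}\label{main}
For every sealing iteration of length $\delta$, the forcing $P_\delta$ is
$(\mu,\infty)$-distributive.
\end{thrm}

\begin{remark}
By Lemma \ref{basic}, $P_\delta$ then preserves all cofinalities and the equation
$2^\mu=\kappa$. Notice that (a) is required only at the stages in $B$. In between,
a sealed family may lose its predensity, and restoring it is the purpose of the
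iteration.
\end{remark}

\section{Proof of Theorem \ref{main}}

We argue by induction on $\delta$. Fix a sealing iteration of length $\delta$, and
assume that $P_\xi$ is $(\mu,\infty)$-distributive for all $\xi<\delta$. In
particular Lemma \ref{catch} holds in each $P_\xi$-extension.

We first embed $P_\delta$ in a forcing $P^*$ containing many copies of it. To a
$\mu$-model and a generic filter for $P^*$ we then attach a tree of further models,
and a pattern $s$ which depends at each level only on the generic filter below that
level. Lemmas \ref{generic} and \ref{valid} show that, for as long as $s$ is
realized, the filter is generic for all of these models and the next level of $s$
is legal. Lemma \ref{extend} shows that $s$ can be forced to be realized.

\subsection{Copies of the iteration}

A \emph{node} is a finite sequence of triples $(\xi,\zeta,\eta)$ with
$\xi\le\zeta<\delta$ and $\eta<\kappa$. For each node $t$ define a map $c_t$ on
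$\delta$. Let $c_\emptyset(\nu)=(\emptyset,\nu)$, and for
$t'=t^\frown(\xi,\zeta,\eta)$ let
\[
c_{t'}(\nu)=\begin{cases}c_t(\nu)&\text{if }\nu\in\xi\cup K_\zeta,\\
(t',\nu)&\text{otherwise.}\end{cases}
\]
Let $I^*$ be the union of the ranges of the $c_t$. The point $(t,\nu)\in I^*$ has
\emph{node} $t$ and level $\nu$. The node $t_0$ of $c_t(\nu)$ is an initial segment
of $t$, and $c_{t_1}(\nu)=c_t(\nu)$ for all $t_1$ between $t_0$ and $t$. Since the
sets $\xi\cup K_\zeta$ are closed, $c_t$ and $c_{t_0}$ coincide on $K_\nu$.

We use $c_t$ to transport patterns and names as well. For $x=(t,\nu)\in I^*$ let
$K_x=c_t[K_\nu]$ and $E_{x,\alpha}=\{c_t(e):e\in E_{\nu,\alpha}\}$. This makes $I^*$
a system, and each $c_t$ is an isomorphism of the given system onto a closed subset
of $I^*$. Let $P^*=P(I^*)$ and $P^*_\lambda=\{p\res\lambda:p\in P^*\}$. It is enough
to show that $P^*=P^*_\delta$ is $(\mu,\infty)$-distributive.

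For $H\subset P^*$ generic, let $H_\lambda=H\cap P^*_\lambda$. For each node $t$,
the filter $H^t=\{p\in P_\delta:c_t(p)\in H\}$ is generic for $P_\delta$. Let
$H^t_\xi=H^t\cap P_\xi$. If $t'=t^\frown(\xi,\zeta,\eta)$, then
$H^{t'}_\xi=H^t_\xi$, and $H^t$ and $H^{t'}$ give the same value to $S_\zeta$.

\subsection{Trees of models}

For each $\zeta<\delta$, list the patterns on $K_\zeta$ as
$\langle e_{\zeta,\beta}:\beta<\kappa\rangle$. Let $z$ consist of the iteration and
these lists, and let $\theta$ be a large regular cardinal. By recursion on
$\zeta\in\dom(b)$, for each $\xi\in B\cap[b(\zeta),\zeta]$ choose a $P_\xi$-name
$\dot D_{\xi,\zeta}\in H(\theta)$ for a club and $P_\xi$-names
$\dot m_{\xi,\zeta,\alpha}$ ($\alpha\in S$) so that the following is forced.
\begin{quote}
For each $\alpha\in\dot D_{\xi,\zeta}\cap S$, $\dot m_{\xi,\zeta,\alpha}$ maps $\mu$
onto a $\mu$-model $M\prec H(\theta)$ of the extension with $M\cap\kappa=\alpha$.
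The model $M$ contains $z$, $\xi$, $\zeta$, the generic filter, the sequence
$\langle\dot D_{\xi',\zeta'}:\zeta'<\zeta\rangle$, and some
$T\in\dot A_{b(\zeta)}$ with $\alpha\in T$.
\end{quote}
This is possible by Lemma \ref{catch} and Definition \ref{sealdef}(a).

By $\diamondsuit_\mu$, fix $\langle(\sigma_i,k_i,f_i):i<\mu\rangle$, with
$\sigma_i\in\mu^{<\omega}$, $k_i<\mu$ and $f_i\colon i\to\mu$, such that
\begin{quote}
$(\diamond)$ for all $\sigma\in\mu^{<\omega}$, $k<\mu$ and $f\colon\mu\to\mu$ there
is a limit ordinal $i<\mu$ with $(\sigma_i,k_i,f_i)=(\sigma,k,f\res i)$.
\end{quote}
This remains true after forcing with $P^*$. Indeed, below any condition we can
decide $\sigma$ and $k$, decide the values of $f$ along a decreasing sequence of
length $\mu$, and apply $(\diamond)$ in $V$.

Let $z^*$ consist of everything fixed so far, and let $\chi$ be a regular cardinal
large with respect to $z^*$.

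\begin{df}
A \emph{scheme} $\fc$ consists of an enumeration in type $\mu$ of a $\mu$-model
$X\prec H(\chi)$ with $z^*\in X$, an increasing sequence
$\langle\alpha_i:i<\mu\rangle$ cofinal in $\alpha=X\cap\kappa$, and a pattern
$u\in X$ on $I^*$, the \emph{initial pattern}.
\end{df}

Until the end of Section \ref{patsec}, fix a scheme and a generic $H\subset P^*$.
For some $\sigma\in\mu^{<\omega}$ we define a \emph{piece} $\pi_\sigma$. A piece
$\pi$ has a \emph{base} $\xi_\pi$, a \emph{top} $\zeta_\pi$, and a model $M_\pi$
with an enumeration $m_\pi\colon\mu\to M_\pi$. Except for $\pi_\emptyset$, it also
has a node $t_\pi$.

The \emph{root} $\pi_\emptyset$ has base $0$, top $\delta$, and model $X$ with the
given enumeration. Suppose that $\pi=\pi_\sigma$ is defined, that $k<\mu$, and that
one of the following holds:
\begin{itemize}
\item $\pi$ is the root and $m_\pi(k)$ is a point $(t,\zeta)$ of $I^*$;
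\item $\pi$ is not the root, $t=t_\pi$, and $m_\pi(k)$ is an ordinal
$\zeta\in[\xi_\pi,\zeta_\pi)$.
\end{itemize}
Suppose further that $\zeta\in\dom(b)$ and that
$\alpha\in\dot D_{\xi,\zeta}[H^t_\xi]$, where $\xi=\max\{\xi_\pi,b(\zeta)\}$. Then
$\pi_{\sigma^\frown k}$ is the piece with base $\xi$, top $\zeta$, node
$t^\frown(\xi,\zeta,\alpha)$ and enumeration $\dot m_{\xi,\zeta,\alpha}[H^t_\xi]$.
We call it a \emph{child} of $\pi$. In all other cases $\pi_{\sigma^\frown k}$ is
undefined.

Call a node $\alpha$-\emph{free} if none of its triples has third entry $\alpha$.
All nodes in $X$ are $\alpha$-free. Hence a piece other than the root, and also its
parent, is determined by its node, although the piece may have several indices.
Bases do not decrease from parent to child. So the pieces with base at most
$\lambda$, and their indices, depend only on $H_\lambda$.

To each piece we attach a set $Z_\pi\subset I^*$ and a set $Q_\pi$ of patterns on
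$Z_\pi$. For the root, $Z_\pi$ is the set of points with $\alpha$-free node, and
$Q_\pi$ is the set of patterns on $I^*$ which belong to $X$. For the other pieces,
\[
Z_\pi=\{c_{t_\pi}(\nu):\xi_\pi\le\nu<\zeta_\pi\},\quad
Q_\pi=\{c_{t_\pi}(p):p\in M_\pi\text{ is a pattern on }[\xi_\pi,\zeta_\pi)\}.
\]
By the induction hypothesis $Q_\pi\subset V$. The map $m_\pi$ induces an enumeration
$\langle q_{\pi,k}:k<\mu\rangle$ of $Q_\pi$. The values of members of $Q_\pi$ are
bounded subsets of $\alpha$.

The set $Q_\pi$ is closed under $\wedge$. It is closed under limits of decreasing
sequences of length less than $\mu$, since $P^*$ adds no such sequences. It is also
closed under $p\mapsto p\res\lambda$ for every $\lambda$, because each level
occurring in $\dom(p)$ belongs to $M_\pi$.

The next lemma is the reason for passing to copies.

\begin{lem}\label{cohere}
If $\rho$ and $\pi$ are pieces and $p\in Q_\rho$, then $p\res Z_\pi\in Q_\pi$.
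\end{lem}

\begin{proof}
Consider a piece $\pi$ and a child $\pi'$ with node
$t'=t^\frown(\xi,\zeta,\alpha)$. Let $Y=c_t[K_\zeta\setminus\xi]$. The points of
$Z_{\pi'}$ outside $Y$ have node $t'$, and $Z_\pi\cap Z_{\pi'}=Y$. Both models
contain $\xi$, $\zeta$ and the list $\langle e_{\zeta,\beta}:\beta<\kappa\rangle$,
both meet $\kappa$ in $\alpha$, and $t\in X$ if $\pi$ is the root. So $Q_\pi$ and
$Q_{\pi'}$ are closed under restriction to $Y$. Moreover they contain the same
patterns on $Y$, namely those of the form $c_t(e_{\zeta,\beta})$ with
$\beta<\alpha$.

We move through the tree of pieces, starting at $\rho$, where the claim is trivial.

Suppose that $\pi'$ is $\rho$ or an ancestor of $\rho$, and that the claim holds for
$\pi'$. Each $x\in\dom(p)$ is $c_{t_\rho}(\nu)$ for some
$\nu\in[\xi_\rho,\zeta_\rho)\subset[\xi,\zeta)$. If also $x\in Z_\pi$, then the node
of $x$ is an initial segment of $t$, so $x=c_{t'}(\nu)\in Z_{\pi'}$. Hence
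$p\res Z_\pi=(p\res Z_{\pi'})\res Y\in Q_\pi$.

Suppose instead that $\pi'$ is neither $\rho$ nor an ancestor of $\rho$, and that
the claim holds for $\pi$. Then no point of $\dom(p)$ has node $t'$. Hence
$p\res Z_{\pi'}=(p\res Z_\pi)\res Y\in Q_{\pi'}$.

Every piece is reached by steps of the first kind followed by steps of the second.
\end{proof}

\subsection{The pattern attached to a scheme}\label{patsec}

Let $\pi$ be a piece and $\xi_\pi\le\lambda\le\zeta_\pi$. If $\pi$ is the root, let
$R_{\pi,\lambda}=P^*_\lambda$ and $H^\pi=H$, and let $\hat p=p$ for
$p\in R_{\pi,\lambda}$. Otherwise let $H^\pi=H^{t_\pi}$ and
\[
R_{\pi,\lambda}=\{p\in P_\lambda:p\res\xi_\pi\in H^\pi\},\qquad
\hat p=c_{t_\pi}(p\res[\xi_\pi,\lambda)).
\]
In both cases $\hat p\in Q_\pi$ for $p\in R_{\pi,\lambda}\cap M_\pi$.

For each $i<\mu$ we define a pattern $o_i$, the \emph{offer} at time $i$. Suppose
that $\pi=\pi_{\sigma_i}$ is defined, and that $m_\pi(k_i)$ is a pair $(\lambda,D)$
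with $\xi_\pi\le\lambda\le\zeta_\pi$ and $D\subset R_{\pi,\lambda}$. Suppose also
that some $p\in D\cap M_\pi$ satisfies
\begin{equation}\label{offer}
\hat p\le q_{\pi,f_i(j)}\text{ for all }j<i,\qquad
\max\hat p(x)\ge\alpha_i\text{ for all }x\in\dom(\hat p).
\end{equation}
Then let $p_i$ be the first such $p$ listed by $m_\pi$, and let $o_i=\hat p_i$.
Otherwise let $o_i=\emptyset$.

Now define a decreasing sequence of patterns $\langle s_i:i\le\mu\rangle$. Let
$s_0=u$, take limits at limit ordinals, and let
\[
s_{i+1}=s_i\wedge(o_i\res\lambda_i),
\]
where $\lambda_i\le\delta$ is the largest ordinal such that $o_i\res\lambda_i$ agrees
with $s_i$. Put $s=s_\mu$. By Lemma \ref{cohere} and the closure properties of
$Q_\pi$, induction on $i$ gives
\begin{equation}\label{inside}
s_i\in V\ \text{ and }\ s_i\res Z_\pi\in Q_\pi\quad\text{for all }i<\mu
\text{ and all pieces }\pi.
\end{equation}

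An offer made by a piece with base above $\lambda$ involves no point of level at
most $\lambda$. It follows that the sequence
$\langle s_i\res(\lambda+1):i\le\mu\rangle$ depends on $H$ only through $H_\lambda$,
and on $u$ only through $u\res(\lambda+1)$.

Let $G_\fc(\lambda)$, or just $G(\lambda)$, be the statement that $s\res\lambda$ is
realized. It is a statement about $H_\lambda$, and it depends on $u$ only through
$u\res\lambda$. For limit $\lambda$ it is the conjunction of the statements
$G(\lambda')$ for $\lambda'<\lambda$.

\begin{lem}\label{generic}
Suppose that $G(\lambda)$ holds, that $\pi$ is a piece, and that
$\lambda\in M_\pi\cap[\xi_\pi,\zeta_\pi]$. Then $H^\pi$ meets $D\cap M_\pi$ for each
dense open $D\subset R_{\pi,\lambda}$ in $M_\pi$. Consequently $\alpha$ belongs to
the value of each $R_{\pi,\lambda}$-name in $M_\pi$ for a club subset of $\kappa$.
\end{lem}

\begin{proof}
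Fix $\sigma$ and $k$ with $\pi=\pi_\sigma$ and $m_\pi(k)=(\lambda,D)$. By
(\ref{inside}) there is $f\colon\mu\to\mu$ such that
$q_{\pi,f(j)}=(s_j\res Z_\pi)\res\lambda$ for all $j<\mu$. By $(\diamond)$ in $V[H]$,
fix a limit ordinal $i$ with $(\sigma_i,k_i,f_i)=(\sigma,k,f\res i)$. The limit of
the patterns $q_{\pi,f_i(j)}$, $j<i$, is
\[
s^*=(s_i\res Z_\pi)\res\lambda\in Q_\pi.
\]
Since $G(\lambda)$ holds, $s^*$ is realized. By Lemma \ref{basic}(4), some
$p\in R_{\pi,\lambda}$ has $\hat p\le s^*$. Extend $p$ into $D$, and then apply Lemma
\ref{basic}(3) to obtain (\ref{offer}). By elementarity there is such a condition in
$M_\pi$. So $p_i$ is defined, and $o_i\le s^*$.

The domain of $o_i$ consists of points of $Z_\pi$ of level less than $\lambda$, and
at such points $s_i$ equals $s^*$. Thus $o_i$ agrees with $s_i$, and $s\le o_i$.
Therefore $o_i$ is realized. As $p_i\res\xi_\pi\in H^\pi$, we get $p_i\in H^\pi$.

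For the last sentence, let $\dot C\in M_\pi$ name a club and let $\beta<\alpha$. Some
condition in $H^\pi\cap M_\pi$ decides $\min(\dot C\setminus\beta)$, and the value is
in $M_\pi\cap\kappa=\alpha$. So the club is unbounded in $\alpha$.
\end{proof}

\begin{lem}\label{valid}
Suppose that $G(\zeta)$ holds and that $x\in I^*$ has level $\zeta$. If
$u(x)\cap S_x=\emptyset$, then $s(x)\cap S_x=\emptyset$.
\end{lem}

\begin{proof}
We may assume that $\zeta\in\dom(b)$, since otherwise $S_x$ is empty. Suppose that
$s_{i+1}(x)\ne s_i(x)$, and let $\pi=\pi_{\sigma_i}$. Then $s_{i+1}(x)=o_i(x)$ and
$\lambda_i>\zeta$. Hence $s\le o_i\res\zeta$, so $o_i\res\zeta$ is realized, and so
$p_i\res\zeta\in H^\pi$. Since $p_i$ is a condition, $o_i(x)$ is disjoint from $S_x$.
The ordinals added at limit stages $i<\mu$ are not in $S$. Thus every $s_i(x)$ with
$i<\mu$ is disjoint from $S_x$.

It remains to consider the case where $s_i(x)$ changes cofinally often. By
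(\ref{offer}), the one further ordinal in $s(x)$ is then $\alpha$. We show that
$\alpha\notin S_x$.

Fix a piece $\pi$ one of whose offers has $x$ in its domain. If $\pi$ is the root,
then $x\in X$, and we let $t$ be the node of $x$. Otherwise
$\zeta\in M_\pi\cap[\xi_\pi,\zeta_\pi)$, and we let $t=t_\pi$. Either way
$x=c_t(\zeta)$. Let $\xi=\max\{\xi_\pi,b(\zeta)\}$. Then $\xi\in M_\pi$ and $G(\xi)$
holds. Also $\dot D_{\xi,\zeta}\in M_\pi$, so $M_\pi$ contains an
$R_{\pi,\xi}$-name for the club $\dot D_{\xi,\zeta}[H^t_\xi]$. By Lemma
\ref{generic}, $\alpha$ is in this club. So $\pi$ has a child $\pi'$ with node
$t'=t^\frown(\xi,\zeta,\alpha)$.

The model $M_{\pi'}$ contains some $T\in\dot A_{b(\zeta)}[H^t_\xi]$ with
$\alpha\in T$. By Definition \ref{sealdef}(b) and elementarity, it contains an
$R_{\pi',\zeta}$-name for a club disjoint from $T\cap S_\zeta$. By Lemma
\ref{generic} for $\pi'$ and $\zeta$, the ordinal $\alpha$ is in that club. Hence
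$\alpha$ is not in the value of $S_\zeta$ under $H^{t'}$. This is also the value of
$S_\zeta$ under $H^t$, which is $S_x$.
\end{proof}

\subsection{Realizing the pattern}

\begin{lem}\label{total}
Let $\fc$ be a scheme with model $X$, and let $\lambda\in X\cap(\delta+1)$. Suppose
that $q\in P^*_\lambda$ forces $G_\fc(\lambda)$, and that $\max q(x)\ge X\cap\kappa$
for all $x\in X\cap I^*$ of level less than $\lambda$. Then for each dense open
$D\subset P^*_\lambda$ in $X$ there is $w\in D\cap X$ with $q\le w$.
\end{lem}

\begin{proof}
Take a generic filter containing $q$. By Lemma \ref{generic} for the root, it
contains some $w\in D\cap X$. The conditions $q$ and $w$ agree, $\dom(w)\subset X$,
and the values of $w$ are bounded in $X\cap\kappa$. So $q\le w$.
\end{proof}

The case $\lambda=\delta$ of the following lemma completes the proof of Theorem
\ref{main}.

\begin{lem}\label{extend}
For each $\lambda\le\delta$ the following hold.
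\begin{enumerate}
\item[$(A_\lambda)$] Let $\fc$ be a scheme with initial pattern $u$, let
$\xi\le\lambda$, and let $r\in P^*_\lambda$. Suppose that $r\res\xi$ forces
$G_\fc(\xi)$, and that $r$ equals $u$ on all levels in $[\xi,\lambda)$. Then some
$r'\le r$ in $P^*_\lambda$ forces $G_\fc(\lambda)$.
\item[$(B_\lambda)$] $P^*_\lambda$ is $(\mu,\infty)$-distributive.
\end{enumerate}
\end{lem}

\begin{proof}
We first derive $(B_\lambda)$ from $(A_\lambda)$. Let $p\in P^*_\lambda$, and let
$\dot g$ name a function from $\mu$ to the ordinals. We may assume that
$\dot g\in H(\chi)$, since only the antichains deciding its values matter. Take a
scheme whose model contains $\lambda$, $p$ and $\dot g$, and whose initial pattern
is $p$. Apply $(A_\lambda)$ with $\xi=0$ and $r=p$, and then Lemma \ref{basic}(3).
The result is a condition $q\le p$ as in Lemma \ref{total}, and $q$ decides every
value of $\dot g$.

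We prove $(A_\lambda)$ by induction on $\lambda$, assuming $\xi<\lambda$. For
$\xi\le\lambda'<\lambda$, the statement $(A_{\lambda'})$ lets us extend $r$ so that
$r\res\lambda'$ forces $G_\fc(\lambda')$, without changing $r$ on levels
$\ge\lambda'$. We call this \emph{advancing} $r$ to $\lambda'$.

\medskip\noindent\emph{Case 1: $\lambda=\zeta+1$.} Advance $r$ to $\zeta$. The
restriction of $s$ to level $\zeta$ depends only on $H_\zeta$. By $(B_\zeta)$, some
$w\le r\res\zeta$ in $P^*_\zeta$ forces it to equal a fixed pattern $v$. For each $x$
of level $\zeta$, $w$ forces that $u(x)=r(x)$ is disjoint from $S_x$. By Lemma
\ref{valid} it forces the same for $v(x)$. So $w\cup v$ is a condition. It extends
$r$ and forces $G_\fc(\lambda)$.

\medskip\noindent\emph{Case 2: $\lambda$ is a limit ordinal and $\cf(\lambda)<\mu$.}
Advance $r$ successively to the terms of a continuous cofinal sequence in $\lambda$
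of length $\cf(\lambda)$. At limit stages and at the end, take limits by Lemma
\ref{basic}(2).

\medskip\noindent\emph{Case 3: $\cf(\lambda)>\mu$.} We define decreasing conditions
$r_n$ and increasing ordinals $\xi_n<\lambda$, with $r_0=r$ and $\xi_0=\xi$. The
pieces with base at most $\xi_n$ are determined in $V[H_{\xi_n}]$, and the union of
their models has size $\mu$ there. By $(B_{\xi_n})$ we can extend $r_n\res\xi_n$ and
choose $\xi_{n+1}<\lambda$ so as to force that $M_\pi\cap\lambda\subset\xi_{n+1}$ for
all such pieces $\pi$. Advance the resulting condition to $\xi_{n+1}$ to get
$r_{n+1}$. Let $r'$ be the limit of the $r_n$, and let
$\xi_\omega=\sup_n\xi_n<\lambda$. Then $r'$ forces $G_\fc(\xi_\omega)$.

Work in an extension by a generic filter containing $r'$. The base of a child
belongs to the model of its parent. By induction on the length of the index, every
piece with base less than $\lambda$ has base less than $\xi_\omega$, and so satisfies
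$M_\pi\cap\lambda\subset\xi_\omega$. Each level below $\lambda$ which occurs in
$\dom(s)$ belongs to the model of such a piece. Hence
$s\res\lambda=s\res\xi_\omega$, and $G_\fc(\lambda)$ holds.

\medskip\noindent\emph{Case 4: $\cf(\lambda)=\mu$.} Fix a continuous increasing
sequence $\langle\lambda^j:j\le\mu\rangle$ with $\lambda^0=0$, $\lambda^1>\xi$ and
$\lambda^\mu=\lambda$. Advance $r$ to $\lambda^1$. Choose $\mu$-models
$X_0\in X_1\in\cdots$ of $H(\chi)$, with $z^*$, $\fc$, $r$ and
$\langle\lambda^j:j\le\mu\rangle$ in $X_0$. In $X_{n+1}$ fix an enumeration of $X_n$
in type $\mu$ and an increasing $\mu$-sequence cofinal in $X_n\cap\kappa$. Together
with a pattern $v\in X_n$, these give a scheme $\fc_n(v)\in X_{n+1}$.

We construct conditions $q_j\in P^*_{\lambda^j}$ for $j\le\mu$, and patterns
$u_{n,j}\in X_n$ on levels less than $\lambda^j$ for $j<\mu$ and $n<\omega$. For
$j<j'$ we require $q_{j'}\res\lambda^j=q_j$ and $u_{n,j'}\res\lambda^j=u_{n,j}$. We
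also require the following.
\begin{enumerate}
\item[(i)] $q_j\le r\res\lambda^j$, and $q_j$ forces $G_\fc(\lambda^j)$.
\item[(ii)] If $j<\mu$, then for each $n$, $q_j$ forces
$G_{\fc_n(u_{n,j})}(\lambda^j)$, and $\max q_j(x)\ge X_n\cap\kappa$ for all
$x\in X_n\cap I^*$ of level less than $\lambda^j$.
\end{enumerate}
Then $r'=q_\mu$ is as required.

Start with the empty patterns, and take unions at limit $j$. The union of the earlier
conditions is a condition, because the requirement on each point involves only lower
levels. For limit $j<\mu$, $u_{n,j}\in X_n$ since $X_n$ is closed under sequences of
length less than $\mu$. The requirements (i) and (ii) are preserved, by the remarks
preceding Lemma \ref{generic}.

Suppose that stage $j<\mu$ is complete. We claim the following.
\begin{quote}
$(*)$ Let $F\in X_n$ be an open subset of $P^*_{\lambda^{j+1}}$, and suppose that
$w'\res\lambda^j\le q_j$ for some $w'\in F$. Then $q_j\le w\res\lambda^j$ for some
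$w\in F\cap X_n$.
\end{quote}
Indeed, $F'=\{w\res\lambda^j:w\in F\}$ is open in $P^*_{\lambda^j}$. The conditions
which are in $F'$ or have no extension in $F'$ form a dense open set belonging to
$X_n$. By (ii) and Lemma \ref{total}, $q_j$ extends a member $v\in X_n$ of this set.
Since $w'\res\lambda^j\le v$, we have $v\in F'$. Now $(*)$ follows by elementarity.

We next choose a decreasing sequence of conditions
$r_n\in X_n\cap P^*_{\lambda^{j+1}}$ with $q_j\le r_n\res\lambda^j$. For $r_0$, apply
$(*)$ to the set $F\in X_0$ of conditions which extend $r\res\lambda^{j+1}$ and force
$G_\fc(\lambda^{j+1})$. If $j=0$, the condition $r\res\lambda^1$ serves as $w'$. If
$j>0$, we obtain $w'$ by applying $(A_{\lambda^{j+1}})$ to
$q_j\wedge(r\res\lambda^{j+1})$.

Given $r_n$, let $u_{n,j+1}\in X_n$ be the pattern which equals $u_{n,j}$ on levels
less than $\lambda^j$, and equals $r_n$ on levels in $[\lambda^j,\lambda^{j+1})$. Let
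$F$ be the set of $w\le r_n$ in $P^*_{\lambda^{j+1}}$ such that
\begin{itemize}
\item $w$ forces $G_{\fc_n(u_{n,j+1})}(\lambda^{j+1})$, and
\item $\max w(x)\ge X_n\cap\kappa$ for all $x\in X_n\cap I^*$ of level less than
$\lambda^{j+1}$.
\end{itemize}
This set is open, and it belongs to $X_{n+1}$. By (ii), $(A_{\lambda^{j+1}})$ applies
to the scheme $\fc_n(u_{n,j+1})$, the ordinal $\lambda^j$ and the condition
$q_j\wedge r_n$. Together with Lemma \ref{basic}(3), it yields $w'\in F$ with
$w'\res\lambda^j\le q_j$. Let $r_{n+1}\in F\cap X_{n+1}$ be given by $(*)$.

Finally, let $q_{j+1}$ be the limit of the conditions $q_j\wedge r_n$, $n<\omega$.
It is a condition because $\omega<\mu$. Its restriction to levels less than
$\lambda^j$ is $q_j$, and it satisfies (i) and (ii).
\end{proof}

\section{Applications}

\subsection{Saturation}

\begin{thrm}\label{sat}
Let $\mu$ be regular and uncountable, let $\kappa=\mu^+$, and assume
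$\diamondsuit_\mu$ and $2^\mu=\kappa$. Let $\delta>\kappa^+$ be a regular cardinal
such that $\lambda^\kappa<\delta$ for all $\lambda<\delta$, and such that
$\diamondsuit(\delta\cap\cof(\kappa^+))$ holds. Then there is a
$(\mu,\infty)$-distributive, $\kappa^+$-c.c.\ forcing extension in which
$2^\kappa=\delta$ and $NS_\kappa\res(\kappa\cap\cof(\mu))$ is $\delta$-saturated.
\end{thrm}

\begin{proof}
The diamond hypothesis gives $|H(\delta)|=\delta$. Fix a bijection
$g\colon\delta\to H(\delta)$, and a map $h\colon\delta\to H(\delta)$ taking each
value cofinally often. Fix $\langle a_\xi:\xi\in\delta\cap\cof(\kappa^+)\rangle$,
with $a_\xi\subset g[\xi]$, such that for each $a\subset H(\delta)$ there are
stationarily many $\xi$ with $a\cap g[\xi]=a_\xi$.

A \emph{nice name} for a subset of $S$ is a sequence
$\langle E_\alpha:\alpha\in S\rangle$ of antichains of conditions, and similarly for
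subsets of $\kappa$. By the chain condition, a nice name involves at most $\kappa$
coordinates and belongs to $H(\delta)$. For $\zeta<\delta$ there will be fewer than
$\delta$ nice $P_\zeta$-names.

We define a sealing iteration of length $\delta$ by recursion. Suppose that it is
defined below $\zeta$. By Theorem \ref{main}, $P_\zeta$ preserves $\kappa$ and $S$.
Put $\zeta$ in $B$, with $\dot A_\zeta=a_\zeta$, if the following hold:
\begin{itemize}
\item $\cf(\zeta)=\kappa^+$;
\item $a_\zeta$ is a set of pairs $(\tau,p)$, where $\tau$ is a nice $P_\zeta$-name
for a subset of $S$ and $p\in P_\zeta$, so that $a_\zeta$ names a family of subsets
of $S$;
\item $P_\zeta$ forces that this family is predense, and that $\dot A_\xi$ is
predense for all $\xi\in B\cap\zeta$.
\end{itemize}
Next suppose that $h(\zeta)=(\xi,\tau)$, where $\xi\in B\cap(\zeta+1)$ and $\tau$ is
a nice $P_\zeta$-name for a subset of $S$. Then let $b(\zeta)=\xi$. Let
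$\langle E_{\zeta,\alpha}:\alpha\in S\rangle$ be a nice $P_\zeta$-name for the set
which equals $\tau$ if $\tau\cap T$ is nonstationary for all $T\in\dot A_\xi$, and is
empty otherwise. Let $K_\zeta\subset\zeta$ be a closed set of size at most $\kappa$
containing the coordinates of this name. If $h(\zeta)$ is not of this form, leave
$b(\zeta)$ undefined and let $K_\zeta$ and each $E_{\zeta,\alpha}$ be empty.

By Theorem \ref{main} and Lemma \ref{basic}, $P_\delta$ is
$(\mu,\infty)$-distributive and $\kappa^+$-c.c. Let $H\subset P_\delta$ be generic,
and write $H_\xi=H\cap P_\xi$ and $A_\xi=\dot A_\xi[H_\xi]$. The clubs $C_\zeta$ are
distinct and there are only $\delta$ nice names, so $2^\kappa=\delta$ in $V[H]$.

We first check that \emph{each $A_\xi$, $\xi\in B$, is predense in $V[H]$.} Suppose
that $Y\subset S$ has nonstationary intersection with every member of $A_\xi$. As
$|A_\xi|<\delta$, there is $\zeta_0\in(\xi,\delta)$ such that $V[H_{\zeta_0}]$
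contains $Y$ and clubs witnessing all of these facts. Let $\tau$ be a nice
$P_{\zeta_0}$-name for $Y$, and take $\zeta>\zeta_0$ with $h(\zeta)=(\xi,\tau)$. Then
$S_\zeta=Y$, so $C_\zeta$ is disjoint from $Y$.

Now let $\dot A$ be forced to be a maximal antichain below $S$. Let $a$ be the set of
pairs $(\tau,p)$ such that $\tau$ is a nice $P_\delta$-name for a subset of $S$ and
$p$ forces $\tau\in\dot A$. For each nice name $\tau$ for a subset of $S$, choose
nice names $\tau'$ and $\tau''$ so that the following is forced: $\tau'\in\dot A$,
and either $\tau\cap\tau'$ is stationary or $\tau''$ is a club disjoint from $\tau$.

If $\cf(\xi)=\kappa^+$, then each nice $P_\xi$-name is a $P_\zeta$-name for some
$\zeta<\xi$. By a closure argument and the choice of the $a_\xi$, there is therefore
$\xi$ of cofinality $\kappa^+$ such that
\begin{itemize}
\item $a_\xi$ is the set of $(\tau,p)\in a$ for which $\tau$ is a $P_\xi$-name and
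$p\in P_\xi$;
\item whenever $\tau$ is a $P_\xi$-name, so are $\tau'$ and $\tau''$.
\end{itemize}

We claim that $\xi\in B$. Let $H$ be any generic filter for $P_\delta$, and let
$Y=\tau[H_\xi]$ be a stationary subset of $S$ in $V[H_\xi]$. Then $\tau''[H_\xi]$ is
not a club disjoint from $Y$. Hence $Y\cap\tau'[H_\xi]$ is stationary in $V[H]$, and
$\tau'[H_\xi]$ belongs to the family named by $a_\xi$. In particular $Y$ is
stationary in $V[H]$. So, for each $\xi'\in B\cap\xi$, it has stationary intersection
there with some member of $A_{\xi'}$. All these intersections are also stationary in
$V[H_\xi]$. This proves the claim.

Thus $A_\xi$ is a subfamily of the antichain $\dot A[H]$, and it is predense in
$V[H]$. It follows that $\dot A[H]=A_\xi$, which has size less than $\delta$. Every
antichain below $S$ extends to a maximal one, so the proof is complete.
\end{proof}

In $L$, the hypotheses of Theorem \ref{sat} hold for every uncountable regular $\mu$,
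with $\delta=\mu^{+3}$. Taking $\mu=\omega_1$ gives the following.

\begin{cor}\label{omegatwo}
If ZFC is consistent, then so is ZFC together with CH, $2^{\aleph_1}=\aleph_2$,
$2^{\aleph_2}=\aleph_4$, and the statement that
$NS_{\omega_2}\res(\omega_2\cap\cof(\omega_1))$ is $\aleph_4$-saturated.
\end{cor}

\subsection{Bounding}

Assuming $2^\mu=\kappa$, list the bounded subsets of $\kappa$ in order type $\kappa$.
For $X\subset\kappa$, let $f_X(\alpha)$ be the position of $X\cap\alpha$ in this
list. For $f,f'\colon\kappa\to\kappa$, write $f<_Sf'$ if there is a club $C$ such
that $f(\alpha)<f'(\alpha)$ for all $\alpha\in C\cap S$. The following is essentially
the argument of \cite{JP}.

\begin{lem}\label{jp}
Suppose that $2^\mu=\kappa$, that $\lambda>\kappa$ is regular, and that
$NS_\kappa\res S$ is $\lambda$-saturated. Then each $f\colon\kappa\to\kappa$
satisfies $f<_Sf_X$ for all but fewer than $\lambda$ sets $X\subset\kappa$. Moreover
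$2^\kappa\le\lambda$.
\end{lem}

\begin{proof}
For each $\alpha$ fix an injection $i_\alpha\colon f(\alpha)+1\to\mu$. If $f<_Sf_X$
fails, then for some $k<\mu$ the set
\[
\{\alpha\in S:f_X(\alpha)\le f(\alpha)\text{ and }i_\alpha(f_X(\alpha))=k\}
\]
is stationary. For fixed $k$ and distinct $X$ these sets have bounded intersection.
So fewer than $\lambda$ sets $X$ occur for each $k$, which gives the first claim.

Suppose that $2^\kappa>\lambda$, and fix $\lambda$ many sets $X$. By the first claim,
there is a single $Y$ with $f_X<_Sf_Y$ for all of them. This contradicts the first
claim for $f=f_Y$.
\end{proof}

\begin{cor}
In the model of Theorem \ref{sat}, $NS_\kappa\res S$ is not $\lambda$-saturated for
any regular $\lambda<\delta$. Furthermore, there is a $<_S$-increasing sequence of
length $\delta$ such that every function from $\kappa$ to $\kappa$ is $<_S$ some term
of the sequence.
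\end{cor}

\begin{proof}
The first sentence follows from Lemma \ref{jp}, as $2^\kappa=\delta>\kappa^+$. For
the second, list the functions from $\kappa$ to $\kappa$ in order type $\delta$. At
stage $\nu<\delta$, use Lemma \ref{jp} to choose some $f_X$ which is above the
$\nu$-th function and all earlier choices.
\end{proof}

\subsection{Ideals on $\omega_1$}

Jech and Prikry \cite{JP} proved that, under CH, no countably complete ideal on
$\omega_1$ containing the singletons is $\lambda$-saturated for any
$\lambda<2^{\aleph_1}$. A restriction of the nonstationary ideal can attain this
bound, and no large cardinals are needed.

\begin{cor}
If ZFC is consistent, then so is ZFC together with CH, $2^{\aleph_1}=\aleph_3$, and
the existence of a stationary $S\subset\omega_1$ such that $NS_{\omega_1}\res S$ is
$\aleph_3$-saturated.
\end{cor}

\begin{proof}
Force with $\mathrm{Col}(\omega,\mu)$ over the model of Corollary \ref{omegatwo},
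where $\mu=\omega_1$ and $\delta=\kappa^{++}$. This forcing has size $\mu$. It makes
$\kappa=\omega_1$ and $\delta=\omega_3$, and it preserves stationary subsets of
$\kappa$. Counting names gives CH and $2^{\aleph_1}=\aleph_3$.

Suppose that $p$ forces $\langle\dot Y_\nu:\nu<\delta\rangle$ to list an antichain
below $S$ without repetition. Since there are only $\mu$ conditions, for each $\nu$
there is $p_\nu\le p$ such that
$Y_\nu=\{\alpha:p_\nu\Vdash\alpha\in\dot Y_\nu\}$ is stationary. The condition
$p_\nu$ is the same for $\delta$ many $\nu$. The corresponding sets $Y_\nu$ form an
antichain below $S$ before the collapse, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALM} D. Asper\'o, P. Larson and J. T. Moore, \emph{Forcing axioms and the
Continuum Hypothesis}, Acta Math. 210 (2013), 1--29.

\bibitem{FK} M. Foreman and P. Komj\'ath, \emph{The club guessing ideal: commentary
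on a theorem of Gitik and Shelah}, J. Math. Log. 5 (2005), 99--147.

\bibitem{FMS} M. Foreman, M. Magidor and S. Shelah, \emph{Martin's Maximum,
saturated ideals, and nonregular ultrafilters. I}, Ann. of Math. 127 (1988), 1--47.

\bibitem{GS} M. Gitik and S. Shelah, \emph{Less saturated ideals}, Proc. Amer. Math.
Soc. 125 (1997), 1523--1530.

\bibitem{JP} T. Jech and K. Prikry, \emph{On ideals of sets and the power set
operation}, Bull. Amer. Math. Soc. 82 (1976), 593--595.

\bibitem{LS} P. Larson and S. Shelah, \emph{Bounding by canonical functions, with
CH}, J. Math. Log. 3 (2003), 193--215.

\bibitem{RS} A. Ros{\l}anowski and S. Shelah, \emph{Iteration of $\lambda$-complete
forcing notions not collapsing $\lambda^+$}, Int. J. Math. Math. Sci. 28 (2001),
63--82.

\bibitem{Shf} S. Shelah, \emph{Proper and Improper Forcing}, second edition,
Springer, 1998.

\bibitem{ShD} S. Shelah, \emph{Diamonds}, Proc. Amer. Math. Soc. 138 (2010),
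2151--2161.

\bibitem{SK} C. I. Steinhorn and J. H. King, \emph{The uniformization property for
$\aleph_2$}, Israel J. Math. 36 (1980), 248--256.

\bibitem{W} W. H. Woodin, \emph{The Axiom of Determinacy, Forcing Axioms, and the
Nonstationary Ideal}, de Gruyter, 1999.

\end{thebibliography}

\end{document}
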